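\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\kr}{k_{\rm r}}
\newcommand{\ku}{k_{\rm u}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the stability of multibreathers in Klein-Gordon chains at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the unstable Floquet multipliers of multibreathers in Klein-Gordon chains without assuming that the coupling or the amplitude is small. Under explicit inequalities on the curvature of the on-site potential, every breather is shown to be time-reversible, and its number of real unstable multipliers is bounded from below in terms of a Morse index and the number of sign changes of its first harmonic. One further inequality gives an upper bound for the number of all unstable multipliers. It follows that the weak-coupling count of Koukouloyannis and Kevrekidis remains a lower bound along a whole nondegenerate branch. For the hard quartic chain we prove that the inequalities hold automatically, at every coupling, on all branches that leave the anticontinuous limit and stay above the phonon band. For the out-of-phase multibreathers of this chain the count is exact.
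\end{abstract}

\section{Introduction}
Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. They can be constructed by continuation from the anticontinuous limit, where the coupling $\ep$ vanishes \cite{MA,Aubry}. If several oscillators are excited in this limit one obtains a multibreather, whose stability depends on their relative phases.

Building on \cite{ACSA}, Koukouloyannis and Kevrekidis \cite{KK} counted the unstable multipliers for adjacent excited sites and small $|\ep|$. Each pair of neighbours contributes one if it is in phase and $\ep\,\pa\w/\pa J<0$, or out of phase and $\ep\,\pa\w/\pa J>0$; here $\w(J)$ is the frequency of one oscillator as a function of its action. Their assumption that the leading-order persistence condition admits only the phases $0$ and $\pi$ was later addressed in \cite{K13}. Pelinovsky and Sakovich \cite{PS} allowed holes between the excited sites, for even potentials and again for small $\ep$. Results at larger coupling rely on another small parameter. This is the amplitude in \cite{JSC,PPP}, and the overlap of distant breathers in \cite{PCKA}, where the equation is also truncated to finitely many harmonics. The energy criterion of \cite{KCP} needs no small parameter, but it detects a change of stability and does not provide a count.

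In the present work we obtain a count for the full infinite chain with no small parameter. In its place we use a gap condition, which compares the range of $V''$ with the distance from the first harmonic to the next one. Under this condition phase-shift breathers do not exist (Theorem \ref{t1}). The numbers $\kr$ of real and $\ku$ of all unstable multipliers satisfy
\[
|m^*-\nu|\le\kr\le\ku\le m^*+\nu ,
\]
the last inequality under one more condition (Theorem \ref{t2}). Here $m^*$ is a Morse index and $\nu$ counts sign changes of the first harmonic along the chain. Hence an instability predicted in \cite{KK} cannot be removed by increasing the coupling, as long as the branch is nondegenerate and the gap condition holds (Theorem \ref{t3}). For the hard quartic chain, an a priori amplitude bound shows that the gap condition never fails along a branch (Theorem \ref{t4}).

Several ideas come from elsewhere. Gap conditions are standard for inertial manifolds \cite{Mik,Mie}. The discrete Sturm theorem was used for the discrete nonlinear Schr\"odinger equation in \cite{PKF}, and for lattices where time and space separate in \cite{Y}. Our two bounds are Floquet analogues of the inequality of Jones and Grillakis \cite{J,G} and of the index count of \cite{KKS}. The upper one uses the index function of Bott \cite{B}, which is related to Aubry's band theory \cite{Aubry}. For reversible systems with finitely many degrees of freedom, Morse indices and real multipliers are related in \cite{PW}. The main new ingredients are a Sturm theorem for breathers with infinitely many coupled harmonics, and the amplitude bound.

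The paper is arranged as follows. Section \ref{s2} defines the system, section \ref{s3} determines the possible phases, section \ref{s4} contains the stability theorems, and section \ref{s5} applies them to specific chains. The longer proofs are in the appendices.

\section{Definition of the system and terminology}\label{s2}
We consider the chain
\begin{equation}\label{kg}
\ddot x_n+V'(x_n)=\ep(x_{n+1}-2x_n+x_{n-1}),\qquad n\in\mathbb Z,
\end{equation}
with $V$ smooth, $V'(0)=0$ and $V''(0)=\w_p^2>0$. A \emph{breather} is a nonconstant solution with values in $\ell^2$ and period $2\pi/\w$. We put $u_n(t)=x_n(t/\w)$ and treat two settings together:
\begin{itemize}
\item $p=1$: $V$ is arbitrary;
\item $p=2$: $V$ is even and $u(t+\pi)=-u(t)$.
\end{itemize}
For even $V$, the multibreathers of \cite{KK,PS} belong to the second setting. In both, $u$ contains only the harmonics $e^{ilt}$ with $l\in1+p\mathbb Z$. Let $\cH$ be the space of square-summable sequences of $L^2$ functions with these harmonics, normalized by $\|\sin t\|=1$. Time reversal $Rw(t)=w(-t)$ splits it into even and odd parts, $\cH=\cH_e\oplus\cH_o$.

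Define
\[
\kappa=\frac{\ep}{\w^2},\qquad q(x)=\frac{V''(x)+2\ep}{\w^2},\qquad q_0=q(0),\qquad g=(p+1)^2 .
\]
Let $q_-$ and $q_+$ be the minimum and maximum of $q$ on the smallest closed interval containing all values $u_n(t)$, and let $\delta=(q_+-q_-)/2$. The squared phonon frequencies fill the interval $[q_0-2|\kappa|,q_0+2|\kappa|]$. We always assume that the rest state is stable and that $\w$ is outside the phonon band:
\begin{equation}\tag{N}
q_0>2|\kappa|,\qquad |1-q_0|>2|\kappa| .
\end{equation}
We set $\sigma=\sgn(1-q_0)$, so that $\sigma=1$ above the band and $\sigma=-1$ below it, and $\eta=-\sigma\sgn\ep$. The \emph{gap condition} is
\begin{equation}\tag{G}
2q_+<g+1,\qquad q_+-q_-<g-1,\qquad 4\kappa^2<(g-q_+)(g-q_+-\delta).
\end{equation}
It implies $g-q_+>2|\kappa|$, so the higher harmonics lie above the band. For the upper bound only, we also need
\begin{equation}\tag{U}
q_--2|\kappa|>(1-\tfrac p2)^2\ \text{ if }\sigma=1,\qquad
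q_++2|\kappa|<(1+\tfrac p2)^2\ \text{ if }\sigma=-1 .
\end{equation}

The Floquet multipliers are the spectrum of the monodromy operator on $\ell^2\times\ell^2$; no symmetry is imposed on perturbations. We write $\ku$ for the number of multipliers of modulus greater than $1$, and $\kr$ for the number in $(1,\infty)$, both with algebraic multiplicity.

\section{Phases of the multibreathers}\label{s3}
In this section $\ep\ne0$, and (N) and (G) hold. Call a sequence $Q=(Q_n(t))$ \emph{admissible} if the $Q_n$ are continuous, even and $2\pi/p$-periodic, take values in $[q_-,q_+]$, and tend uniformly to $q_0$ as $|n|\to\infty$. Put
\[
(L[Q]w)_n=-w_n''-Q_n(t)w_n+\kappa(w_{n+1}+w_{n-1}).
\]
The next two lemmas concern a nonzero solution $w\in\cH_o$ of $L[Q]w=0$ with $Q$ admissible. They show that its first harmonic $a_n=\la w_n,\sin t\ra$ behaves like a solution of a scalar three-term recursion.

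\begin{lemma}\label{l1}
If $a_n=0$, then $a_{n-1}a_{n+1}<0$. Moreover, for all $n$,
\begin{equation}\label{cone}
\|w_n\|\le C\big(|a_n|+|\kappa||a_{n-1}|+|\kappa||a_{n+1}|\big),
\end{equation}
where $C$ can be chosen locally uniformly in $(q_\pm,\kappa)$, also as $\kappa\to0$.
\end{lemma}
The proof is given in Appendix \ref{aA}.

Put $\tilde a_n=\eta^na_n$, and call a site \emph{quiet} if $\max_t|Q_n-q_0|\le\tau_*$.

\begin{lemma}\label{l2}
There is $\tau_*>0$, locally uniform in $(q_0,q_\pm,\kappa)$, also as $\kappa\to0$, with the following properties.

(a) If all sites strictly between $i$ and $j$ are quiet, then $\tilde a$ changes sign at most once on $[i,j]$.

(b) If all sites $n>j$ are quiet, then $\tilde a_n$ is nonzero and of one sign for $n\ge j$. The same holds on left half-lines.
\end{lemma}
\begin{proof}
Projection on $\sin t$ gives
\[
|1-q_0|\tilde a_n-|\kappa|(\tilde a_{n-1}+\tilde a_{n+1})=\sigma\eta^n\la(Q_n-q_0)w_n,\sin t\ra .
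\]
At a quiet site, (\ref{cone}) lets us write the right side as $e_0\tilde a_n+|\kappa|(e_-\tilde a_{n-1}+e_+\tilde a_{n+1})$ with $|e_0|,|e_\pm|\le C\tau_*$. By (N), for small $\tau_*$,
\[
\tilde a_n=\alpha_n\tilde a_{n-1}+\alpha_n'\tilde a_{n+1},\qquad \alpha_n,\alpha_n'>0,\quad\alpha_n+\alpha_n'<1 .
\]
So $\tilde a$ has no positive local maximum and no negative local minimum at a quiet site. This proves (a). In case (b), since $\tilde a_n\to0$, an inequality $\pm\tilde a_i\ge0$ with $i\ge j$ propagates to all $n\ge i$. A zero would therefore be followed by zeros, which Lemma \ref{l1} excludes.
\end{proof}

Let $\nu(w)$ be the number of sign changes of $\tilde a$, zero terms being deleted. The lemmas have two consequences. First, the kernel of $L[Q]$ in $\cH_o$ has dimension at most one, because $a_n\neq0$ at a fixed distant site. Second, $\nu(w)$ is finite and does not change under continuous variation of $w$, of $Q$ in the supremum norm, and of the parameters. Indeed, no sign change occurs outside a locally fixed finite window, and inside it every zero lies between terms of opposite sign.

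\begin{theorem}\label{t1}
Let $\ep\ne0$. Every breather satisfying (N) and (G) is even in time about some $t_0$. In particular, it is not a phase-shift breather.
\end{theorem}
\begin{proof}
For any $t_0$, the function $w(t)=u(t_0+t)-u(t_0-t)$ lies in $\cH_o$ and solves $L[Q]w=0$ with
\[
Q_n(t)=\int_0^1q\big(su_n(t_0+t)+(1-s)u_n(t_0-t)\big)\,ds .
\]
This $Q$ is admissible, and there is $j$, independent of $t_0$, such that all sites $n>j$ are quiet. If the first harmonic of $u_j$ is $A\cos t+B\sin t$, then $a_j=2(B\cos t_0-A\sin t_0)$. Choose $t_0$ so that this vanishes. Lemma \ref{l2}(b) forces $w=0$.
\end{proof}

From now on we take $t_0=0$. Then $u'\in\cH_o$ solves $L[q(u)]u'=0$, and we put $\nu=\nu(u')$. Thus \emph{$\nu$ is the number of sign changes of $\eta^n\la u_n,\cos t\ra$.}

\section{Stability of the multibreathers}\label{s4}
Write $L=L[q(u)]=L_0-Y$, where $L_0=L[q_0]$ and $Y_n=q(u_n)-q_0$. The operator $L_0$ is invertible and $L_0^{-1}Y$ is compact.

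Morse indices can be infinite here, so we use spectral flow \cite{BLP}. For a continuous path of self-adjoint Fredholm operators with a common domain, the \emph{flow} is the net number of eigenvalues passing from $[0,\infty)$ to $(-\infty,0)$. It is additive, invariant under homotopies with fixed ends, and zero on paths of invertible operators. When the Morse index is finite, the flow is its increase. We define
\[
m=\text{flow of }\sigma(L_0-\tau Y)\text{ on }\cH_e,\qquad 0\le\tau\le1 .
\]
For $p=2$ and $\sigma=1$ we have $L_0>0$, and $m$ is the number of negative eigenvalues of $L$ on $\cH_e$. The corresponding index on $\cH_o$ can be read off the profile.

\begin{lemma}\label{l3}
The flow of $\sigma(L_0-\tau Y)$ on $\cH_o$, $0\le\tau\le1$, equals $\nu$.
\end{lemma}
\begin{proof}
For admissible $Q$, the block of $L[Q]$ on the higher harmonics of $\cH_o$ is at least $g-q_+-2|\kappa|>0$. Eliminating it, we obtain a bounded operator $Z[Q]$ on $\ell^2$,
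\[
\la Z[Q]a,a\ra=\sigma\min_v\big\la L[Q](a\sin t+v),\,a\sin t+v\big\ra ,
\]
where $v$ ranges over the higher harmonics. It is a compact perturbation of $Z[q_0]$, which is strictly positive by (N). It is continuous and monotone in $Q$. Since all $q_0+\tau Y$ are admissible, the flow equals the number $j$ of negative eigenvalues of $Z[Q]$ for $Q=q(u)$.

Let $e(\cdot)$ be the $(j+1)$th min-max value of $Z[\cdot]$. Then $e(Q)=0$, because $Lu'=0$. For $(s,\theta)\in[0,1]^2$ consider the admissible sequences
\[
Q^{s,\theta}_n=(1-s)Q_n+s\big[(1-\theta)\min_tQ_n+\theta\max_tQ_n\big].
\]
They increase with $\theta$, and $Q^{s,0}\le Q\le Q^{s,1}$. So for each $s$ the zeros of $\theta\mapsto e(Q^{s,\theta})$ form a nonempty interval. The zero set in the square is compact and has connected nonempty fibres over $[0,1]$; hence it is connected.

On this set, $0$ is a simple isolated eigenvalue of $Z$. The corresponding solution $w$ varies continuously up to normalization, so $\nu(w)$ is constant. At $s=0$ it equals $\nu$. At $s=1$ the coefficients do not depend on $t$, and $Z$ becomes the Jacobi operator
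\[
\tilde a_n\mapsto\sigma(1-Q^{1,\theta}_n)\tilde a_n-|\kappa|(\tilde a_{n-1}+\tilde a_{n+1}).
\]
By the oscillation theorem \cite[Ch.~4]{T}, the eigenvector of its $(j+1)$th eigenvalue below the essential spectrum has exactly $j$ sign changes. Thus $j=\nu$.
\end{proof}

A breather is \emph{nondegenerate} if $L$ is invertible on $\cH_e$. It then belongs to a smooth family in $\w$ at fixed $\ep$. Let $\cA=\frac\w2\|u'\|^2$ be its action and $\cA'=d\cA/d\w$; the energy has derivative $\w\cA'$. We put
\[
m^*=m-1\ \text{ if }\sigma\cA'>0,\qquad m^*=m\ \text{ if }\sigma\cA'<0 .
\]
Finally, let $L(\lambda)=L-2\lambda\pa_t-\lambda^2$, and define $L_0(\lambda)$ in the same way. If $L(\lambda)w=0$, then $e^{\lambda t}w$ solves the linearized equation and has multiplier $e^{2\pi\lambda}$. For real $\lambda$ and $\theta$, the operators $RL(\lambda)$ and $L(i\theta)$ are self-adjoint. The next lemma is the computation behind the energy criterion \cite{KCP}.

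\begin{lemma}\label{l4}
For a nondegenerate breather and small real $\lambda$, each of $\sigma RL(\lambda)$ and $\sigma L(i\lambda)$ has exactly one eigenvalue near zero. It equals $2\sigma\cA'\lambda^2/\|u'\|^2+O(\lambda^3)$.
\end{lemma}
\begin{proof}
The kernel of $L$ is spanned by $u'$. Differentiating the equation for $u$ in $\w$ gives $Lw_1=2u''$ for $w_1=\w\,\pa_\w u$. Hence, for complex $\lambda$,
\[
L(\lambda)(u'+\lambda w_1)=-\lambda^2(u'+2w_1')+O(\lambda^3).
\]
Pair this with $u'$, and use $\la u'+2w_1',u'\ra=2\cA'$ and $Ru'=-u'$.
\end{proof}

We can now state the counting theorem.

\begin{theorem}\label{t2}
Let $\ep\ne0$, and let a breather satisfy (N) and (G).

(a) $\kr\ge m-\nu-1$. If the breather is nondegenerate, also $\kr\ge\nu-m$.

(b) If it is nondegenerate and $\cA'\ne0$, then $\kr\ge|m^*-\nu|$.

(c) If in addition (U) holds, then $\ku\le m^*+\nu$. In particular, $\kr=\ku=m^*$ when $\nu=0$.
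\end{theorem}
\begin{proof}
Consider $\sigma R(L_0(\lambda)-\tau Y)$ for $\lambda\ge0$ and $0\le\tau\le1$. The symbol of $L_0(\lambda)$ is $(l-i\lambda)^2-\Omega^2$, where $\Omega$ is a phonon frequency, and its modulus is at least $\lambda^2$. So these operators are all Fredholm, and they are invertible if $\tau=0$ or if $\lambda=\lambda_1$ is large. The flow along the path $(\lambda,\tau)=(0,0)\to(0,1)\to(\lambda_1,1)$ is therefore zero.

On the first leg, $\cH_e$ contributes $m$. On $\cH_o$ the sign is reversed by $R$. By Lemma \ref{l3}, and because the final kernel is one-dimensional, $\cH_o$ contributes $-\nu-1$.

We may assume that $L(\lambda)$ has a kernel for only finitely many $\lambda>0$, since otherwise $\kr=\infty$. Take $\lambda_0>0$ below all of them. The flow from $\lambda=0$ to $\lambda_0$ is the number $f\ge0$ of zero eigenvalues that become negative. The flow from $\lambda_0$ to $\lambda_1$ is bounded in modulus by the sum of the dimensions of the kernels, hence by $\kr$. Thus
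\begin{equation}\label{flow}
\kr\ge|m-\nu-1+f| .
\end{equation}
For a nondegenerate breather $f\le1$, and if $\cA'\ne0$, Lemma \ref{l4} gives $m-1+f=m^*$. This proves (a) and (b). Part (c) is proved in Appendix \ref{aB}.
\end{proof}

We turn to multibreathers. Let $\varphi\in\cH_e$ be an oscillation of one uncoupled oscillator, of minimal period $2\pi$ in the scaled time, with $\varsigma=\sgn(\pa\w/\pa J)\ne0$. Excite the sites $n_1<\dots<n_N$, not necessarily adjacent, with $\varphi(t)$ (sign $s_j=1$) or $\varphi(t+\pi)$ (sign $s_j=-1$), and leave the others at rest. A \emph{branch} is a path of even breathers $(\ep,\w,u)$, continuous with $u$ in $\ell^2(H^2)$, which starts from this configuration at $\ep=0$ and has $\ep\ne0$ afterwards. Define
\[
k_0=\#\{j:\ \varsigma\sigma\,\eta^{\,n_{j+1}-n_j}s_js_{j+1}>0\}.
\]
For adjacent sites the condition reads $\ep\,(\pa\w/\pa J)\,s_js_{j+1}<0$, so $k_0$ is precisely the count of \cite{KK}.

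\begin{theorem}\label{t3}
Let (N) and (G) hold along a branch. Then at all its points with $\ep\ne0$, also beyond folds,
\begin{equation}\label{nu}
\nu=\#\{j:\ \eta^{\,n_{j+1}-n_j}s_js_{j+1}<0\}.
\end{equation}
Up to the first degenerate point we have
\[
\kr\ge k_0 .
\]
On that part of the branch, suppose that $\varsigma=\sigma$, that (U) holds and that $\sigma\cA'>0$. Then
\[
N-1-\nu\le\kr\le\ku\le N-1+\nu .
\]
If $\sigma\cA'<0$ instead, $N-1$ is replaced by $N$ on both sides.
\end{theorem}
\begin{proof}
The first harmonic of $\varphi$ is nonzero, since $\varphi$ is monotone on $[0,\pi]$. Near the start of the branch all unexcited sites are quiet, so Lemma \ref{l2} gives (\ref{nu}). As $\nu$ is locally constant, (\ref{nu}) holds throughout.

By homotopy invariance, $m$ is constant up to the first degenerate point. At $\ep=0$ it is a sum over the excited sites. Apply the proof of (\ref{flow}) to a single oscillator. There $Z$ is a scalar, equal to zero, so the odd index is $0$. Both multipliers equal $1$, so $\kr=0$. Hence $m^*=0$, which means that each site contributes $1$ to $m$ if $\varsigma=\sigma$, and $0$ otherwise.

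In the first case $m=N$ and $k_0=N-1-\nu$. In the second $m=0$ and $k_0=\nu$. Theorem \ref{t2} gives all the claims.
\end{proof}

\begin{remark}
The bound $\kr\ge k_0$ is attained for adjacent sites at weak coupling \cite{KK}. One cannot expect $\ku=k_0$ in general, because the stable modes can meet the phonon band and undergo Hamiltonian Hopf bifurcations, as observed in \cite{KK}. The upper bound allows one complex quadruplet for each of the $\nu$ such modes. Some restriction like (G) is also necessary: for soft potentials and large amplitudes, the sign rule for one-site holes is reversed \cite{PS}.
\end{remark}

\section{Examples}\label{s5}
\subsection{The hard quartic chain}
Let $V(x)=\frac12\w_p^2x^2+\frac14x^4$ and $p=2$. Assume that $\w_{\min}^2=\w_p^2+\min(0,4\ep)$ is positive and that $\w$ lies above the phonon band. Then (N) holds, $\sigma=\varsigma=1$ and $q_-=q_0$, so (U) holds too. Since $2|\kappa|<\frac12$, condition (G) reduces to $q_+<5$, that is,
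\begin{equation}\label{G4}
\w_p^2+2\ep+3\max_{n,t}x_n(t)^2<5\w^2 .
\end{equation}

\begin{theorem}\label{t4}
For this chain and $\ep\neq0$, inequality (\ref{G4}) implies
\begin{equation}\label{amp}
\max_{n,t}x_n(t)^2<\tfrac32(\w^2-\w_{\min}^2).
\end{equation}
Furthermore, (\ref{G4}) holds along every branch on which $\w_{\min}^2>0$ and $\w$ stays above the band. On such branches Theorems \ref{t1}--\ref{t3} apply at every coupling and amplitude, with no need to assume (G) or (U).
\end{theorem}
The proof is given in Appendix \ref{aC}. It also covers paths of breathers that are not assumed to be even, so no phase-shift breather bifurcates from these branches within the setting $p=2$.

\subsection{2-, 3- and 5-site multibreathers}
Take the hard quartic chain with $\ep>0$, so that $\eta=-1$. Up to the first degenerate point of each branch, and wherever the energy increases with $\w$, Theorem \ref{t3} gives the following counts. A zero denotes a hole.
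\begin{center}
\begin{tabular}{lccc}
configuration&$N$&$\nu$&unstable multipliers\\\hline
$(+,-)$ or $(+,0,+)$&2&0&$\kr=\ku=1$\\
$(+,+)$&2&1&$\ku\le2$\\
$(+,-,+)$&3&0&$\kr=\ku=2$\\
$(+,+,-)$&3&1&$1\le\kr\le\ku\le3$\\
$(+,+,+,-,+)$&5&2&$2\le\kr\le\ku\le6$
\end{tabular}
\end{center}
In general, the out-of-phase $N$-site multibreather has exactly $N-1$ unstable multipliers where its energy increases with $\w$, and exactly $N$ where it decreases. All of them are real.

\subsection{Breathers with several humps}
For the hard quartic chain, instability can also be read off a single profile, without continuation or nondegeneracy. Let $y_n=\eta^nu_n/\w$ and $\Gamma=q_0+2|\kappa|<1$. Let $U$ be the even solution of $U''+\Gamma U+U^3=0$ with minimal period $2\pi$ and $U(0)>0$. This is the standing wave issuing from the upper band edge. On $[0,\pi/2]$ put
\[
z_n=(y_n-U)_+-(-y_n-U)_+ .
\]
A \emph{hump} is a maximal run of consecutive sites with $z_n\not\equiv0$ in which all neighbours satisfy $\int z_nz_{n+1}\,dt>0$.

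\begin{theorem}\label{t5}
A breather of the hard quartic chain of section 5.1, with $\ep\neq0$, that satisfies (\ref{G4}) and has $h$ humps has $\kr\ge h-\nu-1$. In particular, it is unstable if it has two or more humps and $\nu=0$.
\end{theorem}
The proof is given in Appendix \ref{aD}.

\subsection{Soft potentials}
For the sine-Gordon chain, $V=1-\cos x$, we have $|V''|\le1$ at any amplitude. Let $p=2$, $0<\ep\le1$ and $0.8\le\w<1$. Then $q_+<4.69$, $\delta<1.57$ and $4\kappa^2<9.8<4.31\times2.74$. So (N) and (G) hold for \emph{every} breather in this range. Condition (U) holds if $1+4\ep<4\w^2$.

The example of \cite{KK} has $V''=1-0.54x-0.09x^2$ and period $7.434$, so $\w^{-2}<1.4$. Its uncoupled oscillation lies inside $[-1.4,2]$, where $-0.44\le V''\le1.58$. Take $p=1$ and $0<\ep\le0.1$. For every breather of this period with displacements in $[-1.4,2]$ we get $q_+\le2.492$, $\delta\le1.414$ and $4\kappa^2<0.08<1.508\times0.094$. Again (N) and (G) hold.

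\section{Conclusions}
We have shown that, under an explicit gap condition, the absence of phase shifts and the instability count for multibreathers extend from weak to finite coupling. The signs of the excited oscillators are replaced by the signs of the first harmonic, whose number of changes is conserved along branches. For the hard quartic chain the gap condition is automatic on all branches from the anticontinuous limit that stay above the band.

We have not determined where a given branch first degenerates, or where a stable multibreather undergoes its first Hamiltonian Hopf bifurcation. Potentials that violate (G) are not covered, although \cite{KK,PS} apply to them at weak coupling. It would be of interest to treat those by comparing with the exact uncoupled oscillation in place of the first harmonic.

\appendix
\section{Proof of Lemma \ref{l1}}\label{aA}
By translation we take $n=0$. Let $c=(q_++q_-)/2$. Condition (G) says that $\rho_0=g-q_+$ is positive and satisfies $\rho_0>\delta+\max(|1-c|,4\kappa^2/\rho_0)$. Choosing $\rho<\rho_0$ close to $\rho_0$, we have $\rho>2|\kappa|$ and
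\[
\mu:=\min\Big\{g-c-\rho,\ \rho-\max\big(|1-c|,4\kappa^2/\rho\big)\Big\}>\delta .
\]
Define $r>1$ by $|\kappa|(r+1/r)=\rho$, and put $\|w\|_r^2=\sum r^{-2|n|}\|w_n\|^2$. Write
\[
w_n=a_n\sin t+v_n,\qquad F_n=(Q_n-c)w_n=f_n\sin t+F_n^\perp ,
\]
with $v_n$ and $F_n^\perp$ orthogonal to $\sin t$. Then $\|F\|_r\le\delta\|w\|_r$, and
\[
(1-c)a_n+\kappa(a_{n+1}+a_{n-1})=f_n,\qquad -v_n''-cv_n+\kappa(v_{n+1}+v_{n-1})=F_n^\perp .
\]

Pair the second equation with $r^{-2|n|}v_n$ and sum. The coupling terms are bounded by $\rho\|v\|_r^2$, and $\|v_n'\|^2\ge g\|v_n\|^2$. Therefore
\begin{equation}\label{hi}
\mu\|v\|_r\le\|F^\perp\|_r .
\end{equation}

For the first equation, let $\xi=|1-c|$ and $\zeta=r^{-1}e^{i\phi}$. Then
\[
|1-c+\kappa(\zeta+1/\zeta)|^2\ge\xi^2-2\rho\xi|\cos\phi|+\rho^2-4\kappa^2\sin^2\phi .
\]
If $\rho\xi\ge4\kappa^2$, the right side is at least $(\rho-\xi)^2$. Otherwise it is at least $(\rho^2-4\kappa^2)(1-\xi^2/4\kappa^2)\ge(\rho-4\kappa^2/\rho)^2$. In both cases it is at least $\mu^2$. Apply the recursion operator to the sequence $a_n\mathbf 1_{n\ge1}$, and use Parseval's identity on $|\zeta|=1/r$. This gives
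\begin{equation}\label{lo}
\mu^2\sum_{n\ge1}r^{-2n}a_n^2\le\kappa^2a_1^2+r^{-2}(f_1-\kappa a_0)^2+\sum_{n\ge2}r^{-2n}f_n^2 ,
\end{equation}
and there is a mirror inequality for $n\le-1$.

Adding (\ref{hi}) squared, (\ref{lo}) and its mirror image, and using the triangle inequality, we get
\[
\mu\|w\|_r\le\delta\|w\|_r+(\mu+2\rho)|a_0|+|\kappa|(|a_1|+|a_{-1}|).
\]
This proves (\ref{cone}), with the stated uniformity.

Finally, suppose that $a_0=0$ and $a_1a_{-1}\ge0$. Then $\kappa^2(a_1^2+a_{-1}^2)\le\kappa^2(a_1+a_{-1})^2=f_0^2$. The same three inequalities now give $\mu\|w\|_r\le\|F\|_r\le\delta\|w\|_r$. So $w=0$, a contradiction.\qed

\section{The upper bound on $\ku$}\label{aB}
Let $T_p=2\pi/p$, and let $\cM$ be $(-1)^{p-1}$ times the evolution operator of the linearized equation over $[0,T_p]$. Then $\cM^p$ is the monodromy operator, and the kernel of $L(\lambda)$ corresponds to the eigenspace of $\cM$ for $e^{\lambda T_p}$.

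Let $\cM_0$ be the same operator with $Y=0$. Its spectrum $\Sigma$ lies on the unit circle and avoids $1$. Since $\cM-\cM_0$ is compact, the spectrum of $\cM$ outside $\Sigma$ consists of isolated eigenvalues of finite multiplicity. The solutions $u'$ and $tu'+w_1$ show that the eigenvalue $1$ has multiplicity at least two.

Fix any finite set of eigenvalues of modulus greater than $1$, with total multiplicity $k$. We must show that $k\le m^*+\nu$. Choose $\theta_0>0$ so small that the closed disc $\mathcal D$ centred at $1$, with boundary through $e^{i\theta_0T_p}$, contains no other point of the spectrum and no reciprocal of a chosen eigenvalue. By Lemmas \ref{l3} and \ref{l4} and homotopy in $\theta$, the flow of $\sigma(L_0(i\theta_0)-\tau Y)$ on $\cH$, $0\le\tau\le1$, is
\[
j=m^*+\nu+1 .
\]

\emph{Reduction to a finite chain.} Take a block of $D$ consecutive sites centred at $0$. Multiply the off-diagonal coefficients $\kappa$ on its two boundary bonds by $s\in[0,1]$. The off-diagonal operator keeps norm at most $2|\kappa|$, and it converges strongly to the original one as $D\to\infty$, uniformly in $s$.

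Since $Y_n\to0$, the operators $L_0(i\theta_0)^{-1}Y$ for the modified chain converge in norm. For large $D$ the modified $L(i\theta_0)$ is thus invertible for all $s$, and the flow is still $j$ at $s=0$. By Duhamel's formula, the operators $\cM-\cM_0$ for the cut chain $s=0$ also converge in norm. The resolvents of the cut $\cM_0$ and their adjoints converge strongly off $\Sigma$. Hence the Riesz projections of the isolated eigenvalues converge in norm. The sites outside the block contribute neither to the flow nor to these projections, because $Y$ is uniformly small there.

For large $D$, the block therefore has a real symplectic $2D\times2D$ matrix $\cM$ with at least two eigenvalues in $\mathcal D$. It also has $k$ eigenvalues near the chosen ones, and their $k$ reciprocals, all off the unit circle and outside $\mathcal D$. By conjugation symmetry, at most $D-1-k$ eigenvalues lie on the arc $\{e^{i\theta T_p}:\theta_0<\theta<p/2\}$.

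\emph{Counting on the block.} Let $\iota(\theta)$ be the Morse index of $L(i\theta)$ on the block, which is finite. It changes only when $e^{i\theta T_p}$ is an eigenvalue, and by at most the multiplicity. For $Y=0$ and $\theta=\theta_0$ the negative harmonics are those with $|l|<1$ if $\sigma=1$, and those with $|l|\le1$ if $\sigma=-1$. Hence
\[
\iota(\theta_0)=(3-p-\sigma)D+\sigma j .
\]
Now take $\theta$ slightly below $p/2$. There are $3-p$ harmonics with $|l+p/2|=1-p/2$, and all others have $|l+p/2|\ge1+p/2$. By (U), $L(i\theta)$ is negative on the former if $\sigma=1$, and positive on the latter if $\sigma=-1$. In both cases $\sigma[\iota(\theta)-(3-p)D]\ge0$. It follows that
\[
D-j\le\sigma[\iota(\theta)-\iota(\theta_0)]\le D-1-k ,
\]
which gives $k\le j-1=m^*+\nu$.\qed

\section{Proof of Theorem \ref{t4}}\label{aC}
By Theorem \ref{t1} we may take $u$ even. Here we put $y_n=u_n/\w$, $M=\max|y_n(t)|$ and $\gamma=q_0-2|\kappa|=\w_{\min}^2/\w^2$. Then (\ref{G4}) reads $q_0+3M^2<5$, so $M^2<5/3$.

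Write $(\cdot)_l$ for the coefficient of $\cos lt$, with $l$ odd and positive. The equations of motion are
\begin{equation}\label{four}
(l^2-q_0)(y_n)_l+\kappa\big[(y_{n+1})_l+(y_{n-1})_l\big]=(y_n^3)_l .
\end{equation}
Let $b_l=\max_n|(y_n)_l|$, $a=b_1$, $b=\sum_{l\ge3}b_l$ and $\beta=b/a$. Then $M\le a+b$. Since $q_0+2|\kappa|<1$, evaluating (\ref{four}) at a maximizing site gives
\begin{equation}\label{bl}
(l^2-1)b_l\le\max_n|(y_n^3)_l|,\qquad l\ge3 .
\end{equation}

\emph{Step 1: a first bound on $\beta$.} For $|y|\le M$ we have $|y^3-\frac34M^2y|\le M^3/4$. So (\ref{bl}) gives $(l^2-\frac94)b_l\le M^3/\pi$. Using $l^2-\frac94\ge\frac{27}{32}(l^2-1)$ and $\sum_{l\ge3}(l^2-1)^{-1}=\frac14$, we find $b\le8M^3/(27\pi)<0.158M$. Hence $\beta<0.19$.

\emph{Step 2: the first harmonic.} Changing the overall sign if necessary, take a site where $y_n=a\cos t+v$, with $v$ containing only higher harmonics. There (\ref{four}) gives $(y_n^3)_1\le(1-\gamma)a$. Expand the cube, and use $(v^2\cos t)_1\ge0$ and $|(v^3)_1|\le b^3$. We obtain
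\begin{equation}\label{first}
\tfrac34a^3+\tfrac34a^2(v)_3-b^3\le(1-\gamma)a .
\end{equation}
Since $(v)_3\ge-b$ and $\frac34(1-0.19)-0.19^3>0.6$, it follows that $a^2<5/3$.

\emph{Step 3: the higher harmonics.} Let $W=\sum b_l\cos lt$, so that $|(y_n^3)_l|\le(W^3)_l$. Put $\Phi(h)=\frac18(h)_3+\frac1{24}\sum_{l\ge5}(h)_l$. Then (\ref{bl}) gives $b\le\Phi(W^3)$. For odd $i,l\ge3$, the product formulas for cosines give
\[
\Phi(\cos^3t)=\tfrac1{32},\qquad\Phi(\cos^2t\cos lt)\le\tfrac7{96},\qquad\Phi(\cos t\cos it\cos lt)\le\tfrac1{16}.
\]
In the last product, at most one of the four terms has frequency $3$. Also $\Phi((W-a\cos t)^3)\le b^3/8$. Therefore
\begin{equation}\label{beta}
32\beta\le a^2(1+7\beta+6\beta^2+4\beta^3).
\end{equation}
With $a^2<5/3$ and $\beta<0.19$, this gives $12.2\beta\le1+6\beta^2+4\beta^3<1.2441$, so $\beta<0.102$. Substituting this into the right side of (\ref{beta}) gives $b<0.056a^3$.

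\emph{Step 4: the sign of the third harmonic.} At the site of step 2, use (\ref{four}) with $l=3$ and $2|\kappa|<\frac12$:
\[
(9-q_0)(v)_3\ge\tfrac14a^3-\tfrac32a^2b-\tfrac34ab^2-b^3-\tfrac12b>0.06a^3 .
\]
Thus $\frac34a^2(v)_3>0.005a^5$, while $b^3=\beta^2a^2b<0.0006a^5$. Now (\ref{first}) gives $a^2\le\frac43(1-\gamma)$.

\emph{Step 5: the amplitude.} With $a^2\le\frac43$, inequality (\ref{beta}) becomes $17\beta\le1+6\beta^2+4\beta^3$. Starting from $\beta<0.102$, this gives $\beta<0.063$ and then $\beta<0.0603$. Since $1.0603^2<\frac98$, we get $M^2<\frac32(1-\gamma)$, which is (\ref{amp}). As $q_0<(1+\gamma)/2$, we also have
\begin{equation}\label{closed}
q_0+3M^2<5-4\gamma .
\end{equation}

\emph{Step 6: continuation.} At $\ep=0$, the quarter period of an excited oscillator is
\[
\frac\pi2=\int_0^{\pi/2}\frac{d\phi}{\sqrt{q_0+M^2(1+\sin^2\phi)/2}}
\le\frac{1}{\sqrt{q_0+M^2}}\int_0^{\pi/2}\sqrt{\frac2{1+\sin^2\phi}}\,d\phi .
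\]
By convexity in $\sin^2\phi$, the mean of the last integrand is at most $(1+\sqrt2)/2$. Hence $q_0+M^2<1.46$, and (\ref{G4}) holds at the start of the branch. At a first point where it failed, (\ref{closed}) and continuity would give $5=q_0+3M^2\le5-4\gamma$. This is impossible because $\gamma>0$.\qed

\section{Proof of Theorem \ref{t5}}\label{aD}
By Theorem \ref{t2}(a) it is enough to show that $m\ge h$. Let $\Delta$ be the discrete Laplacian. The functions $y_n=\eta^nu_n/\w$ solve
\[
-y_n''-\Gamma y_n-|\kappa|(\Delta y)_n=y_n^3,\qquad y_n'(0)=y_n(\pi/2)=0 .
\]
The number $m$ is the Morse index of the form
\[
\mathcal Q(w)=\sum_n\int_0^{\pi/2}\Big[w_n'^2-(\Gamma+3y_n^2)w_n^2-|\kappa|w_n(\Delta w)_n\Big]dt
\]
on sequences of $H^1$ functions vanishing at $\pi/2$. Only finitely many $z_n$ are nonzero, because $\max|y_n'|\to0$ and $U'(\pi/2)\ne0$.

Multiply the equation for $y_n-U$ by $(y_n-U)_+$, multiply the equation for $-y_n-U$ by $(-y_n-U)_+$, integrate and add. Where $|y_n|>U$ we have $|y_n|^3-U^3<3y_n^2(|y_n|-U)$. Moreover, $y-z$ takes values in $[-U,U]$ and equals $U\sgn z_n$ where $z_n\ne0$. Hence $-z_n(\Delta y)_n\ge-z_n(\Delta z)_n$. Together these give
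\[
d_n:=\int_0^{\pi/2}\Big[z_n'^2-(\Gamma+3y_n^2)z_n^2-|\kappa|z_n(\Delta z)_n\Big]dt<0\qquad\text{if }z_n\not\equiv0 .
\]
For any real sequence $\chi$,
\[
\mathcal Q(\chi z)=\sum_n\chi_n^2d_n+|\kappa|\sum_n(\chi_{n+1}-\chi_n)^2\int_0^{\pi/2}z_nz_{n+1}\,dt .
\]
If $\chi$ is constant on each hump, every term of the second sum is nonpositive. So $\mathcal Q$ is negative definite on a space of dimension $h$.\qed

\end{document}
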